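\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H^{1\bar 1}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\op}{\overline\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\psh}{\mathrm{PSH}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\title{\bf On the rise between plurisubharmonic functions\\ on a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold. Lempert attached a decreasing function, the rise, to each geodesic in the space of $\omega$--plurisubharmonic functions of full Monge--Amp\`ere mass, by proving that the rearranged velocities of approximating geodesics converge. We give a short proof of his theorem. It rests on an inequality that compares two geodesics by means of a third one lying above both, and it needs neither energy classes nor metrics on them.
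\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. Each $u$ in the space $\psh(X,\omega)$ of $\omega$--plurisubharmonic functions has a non--pluripolar Monge--Amp\`ere measure $\mu_u=(\omega+i\pa\op u)^n$. We will work in the spaces
\[
\cE=\{u\in\psh(X,\omega):\mu_u(X)=V\},\qquad
\cH=\{u\in\cE:\pa\op u\text{ has bounded coefficients}\}.
\]
In \cite{L} Lempert measures the distance between two points of $\cE$ by a function that he calls the rise. Our purpose is to give a simpler proof of the theorem on which this notion is founded. Its statement involves geodesics, in the sense of Berndtsson and Darvas \cite{Be1, Da3}.

\begin{defn} % 1.1
A subgeodesic is a map $\varphi:(a,b)\to\psh(X,\omega)$ for which $\varphi(\mathrm{Re}\,z)(x)$ is plurisubharmonic on $\{z\in\bC:a<\mathrm{Re}\,z<b\}\times X$ with respect to the pullback of $\omega$. The geodesic $\psi:[a,b]\to\cE$ from $u\in\cE$ to $v\in\cE$ has $\psi(a)=u$, $\psi(b)=v$, and on $(a,b)$ it is the supremum of the subgeodesics $\varphi$ with $\lim_a\varphi\le u$, $\lim_b\varphi\le v$.
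\end{defn}

A geodesic with bounded endpoints is convex and Lipschitz in $t$, so it has right and left velocities $\pa^\pm\psi(t)$, which are bounded Borel functions on $X$. We denote by $(\pa^\pm\psi(t))^\star:(0,V)\to\bR$ their decreasing upper semicontinuous (usc) rearrangements with respect to $\mu_{\psi(t)}$. Extending a result of Berndtsson \cite{Be2}, Darvas \cite{Da1} found that along a geodesic in $\cH$ these rearrangements are all the same; see \cite{DNL} for a generalization. For $u,v\in\cH$ we write $\rho[u,v]$ for the rearranged initial, or equivalently final, velocity of the geodesic from $u$ to $v$ parametrized by $[0,1]$. This conservation law can fail already for Lipschitz potentials \cite[section 7]{Da2}. Lempert's theorem provides a substitute in all of $\cE$.

\begin{thm}[{\cite[Theorem 1.2]{L}}] % 1.2
Every geodesic $\psi:[a,b]\to\cE$ determines a decreasing usc function $\rho_\psi:(0,V)\to\bR$ with the following property. Whenever geodesics $\psi_j:[a,b]\to\cH$ decrease to $\psi$ on $[a,b]$,
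\[
\lim_{j\to\infty}(\pa^-\psi_j(t))^\star=\lim_{j\to\infty}(\pa^+\psi_j(t))^\star=\rho_\psi,\qquad a<t<b,
\]
at each point of continuity of $\rho_\psi$, hence almost everywhere.
\end{thm}

The only earlier proof we know of is the one in \cite{L}. It places the endpoints of $\psi$ in a low energy class $\cE_\chi$, and invokes the convergence of Darvas's distances $d_\chi(\psi_j(a),\psi_j(b))$. That convergence depends on the triangle inequality for $d_\chi$, a main theorem of \cite{Da4}, which is obtained from a second variation formula along $\var$--geodesics. Helly's theorem, a uniform integrability argument, and perturbations of the weight $\chi$ then settle the case of ordered endpoints. The general case is reduced to this one by a Pythagorean formula and the theorem that $\cE$ is closed under rooftop envelopes.

We will need none of these steps. We keep the conservation law in $\cH$, which is also Lempert's starting point, and derive from it the following inequality. Here $(u\le\tu)$ stands for the set $\{x\in X:u(x)\le\tu(x)\}$.

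\begin{thm} % 1.3
If $u,v,\tu,\tv\in\cH$ and $\delta\ge\mu_u(u\le\tu)+\mu_{\tv}(\tv\le v)$, then
\[
\rho[u,v](s+\delta)\le\rho[\tu,\tv](s),\qquad 0<s<V-\delta.
\]
\end{thm}

Thus a geodesic that starts lower and ends higher than another has the larger rise, and if these conditions fail on some sets, the rise is shifted by at most their mass. For the proof we join the maximum of the two initial points to the maximum of the two final points. Off the exceptional sets, the new geodesic touches one of the given geodesics from above at time $0$ and the other at time $1$, and its rise can be read at either end. Theorem 1.3 and the comparison principle then show directly that the rises of the $\psi_j$ form a Cauchy sequence.

We have not seen Theorem 1.3 in the literature, but the devices we use are known. The case $\delta=0$ is in essence the monotonicity in \cite[Lemma 3.2]{L}, proved there by comparing the velocities of geodesics with a common endpoint. A localized comparison of this kind occurs in \cite{CDL}. The regularized maximum is classical, see \cite[Chapter I, section 5]{De}. Applying the comparison principle to an average of two potentials, as we do in Lemma 4.1, is a trick familiar from \cite{GZ, Da1}.

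Contents. Section 2 collects the results we quote. In section 3 we prove Theorem 1.3. In section 4 we deduce Theorem 1.2, and also its extension to approximating geodesics in $\cE$, \cite[Theorems 5.6, 5.7]{L}.

\section{Background}

We use the following basic properties of Monge--Amp\`ere measures \cite{BT, GZ}. Bounded $\omega$--plurisubharmonic functions belong to $\cE$, and if two of them differ by a constant on an open set, their measures agree on that set. By multilinearity, bounded $u,v\in\psh(X,\omega)$ satisfy
\begin{equation}\tag{2.1}
\mu_u\le 2^n\mu_{(u+v)/2}.
\end{equation}
For $u\in\cE$ the set $(u=-\infty)$ has $\mu_u$ measure $0$, and the comparison principle \cite[Theorem 1.5]{GZ} states that
\begin{equation}\tag{2.2}
\mu_h(u<h)\le\mu_u(u<h),\qquad u,h\in\cE.
\end{equation}
Functions in $\cH$ have bounded Laplacian, so they are $C^1$ and their second derivatives are in $L^m$ for all $m<\infty$.

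It is clear from Definition 1.1 that raising the endpoints raises the geodesic, and that a geodesic remains one if we add an affine function of $t$ or change the parameter affinely. The restriction of a geodesic to a subinterval is again a geodesic \cite[section 3.3]{Da3}.

If $\xi$ is a bounded Borel function on $(X,\mu_u)$, $u\in\cE$, its rearrangement $\xi^\star$ is the decreasing usc function on $(0,V)$ that has the same distribution as $\xi$. The set $(\xi^\star\ge\tau)$ is a relatively closed initial interval of $(0,V)$, of length $\mu_u(\xi\ge\tau)$. Hence
\begin{equation}\tag{2.3}
\xi^\star(s)\ge\tau\quad\text{if and only if}\quad\mu_u(\xi\ge\tau)\ge s.
\end{equation}

We need the conservation law in the following form.

\begin{lem}[Darvas] % 2.1
If $\varphi:[0,1]\to\cE$ is the geodesic from $u\in\cH$ to $v\in\cH$, then
\[
\mu_u\big(\pa^+\varphi(0)\ge\tau\big)=\mu_v\big(\pa^-\varphi(1)\ge\tau\big),\qquad\tau\in\bR.
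\]
\end{lem}

This comes from \cite[Lemma 4.10]{Da1}. Since we need it for distribution functions, we recall Darvas's argument; it involves no approximation in $\cE$.

\begin{proof}
Let $w=\inf_t(\varphi(t)-\tau t)$. By \cite{DR}, $w$ is the largest $\omega$--plurisubharmonic function below $u$ and $v-\tau$. For all but countably many $\tau$, the partition formula \cite[Proposition 2.2, Remark 2.3]{Da2} states that this envelope has
\[
\mu_w=1_{(w=u)}\,\mu_u+1_{(w=v-\tau)}\,\mu_v.
\]
By convexity in $t$, $(w=u)=(\pa^+\varphi(0)\ge\tau)$ and $(w=v-\tau)=(\pa^-\varphi(1)\le\tau)$. Comparing total masses, we find $\mu_u(\pa^+\varphi(0)\ge\tau)=\mu_v(\pa^-\varphi(1)>\tau)$. The lemma follows if we let such $\tau$ strictly increase to a given number.
\end{proof}

So $\rho[u,v]=(\pa^+\varphi(0))^\star=(\pa^-\varphi(1))^\star$. Adding an affine function of $t$ to $\varphi$ gives
\begin{equation}\tag{2.4}
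\rho[u+c,v+d]=\rho[u,v]+d-c,\qquad c,d\in\bR.
\end{equation}
If $\psi:[a,b]\to\cH$ is a geodesic, then Lemma 2.1, applied to its reparametrized restrictions to $[a,t]$, $[t,b]$ and $[a,b]$, gives
\begin{equation}\tag{2.5}
(\pa^\pm\psi(t))^\star=\frac{\rho[\psi(a),\psi(b)]}{b-a},\qquad a<t<b.
\end{equation}

\section{Comparison of rises in $\cH$}

In this section we prove Theorem 1.3. The maximum of two functions in $\cH$ need not be in $\cH$, so we first round it off.

\begin{lem} % 3.1
Given $u,\tu\in\cH$ and $\eta>0$, there is a $p\in\cH$ such that $p\ge\max(u,\tu)$, with equality where $|u-\tu|\ge\eta$.
\end{lem}

\begin{proof}
Let $\chi$ be the convolution of $\max(0,x)$ with a smooth even probability density supported in $[-\eta,\eta]$. Then $\chi$ is convex, $0\le\chi'\le1$, and $\chi(x)\ge\max(0,x)$, with equality if $|x|\ge\eta$. Put $f=\tu-u$ and $p=u+\chi(f)$. The form
\[
\omega+i\pa\op p=\big(1-\chi'(f)\big)(\omega+i\pa\op u)+\chi'(f)(\omega+i\pa\op\tu)+\chi''(f)\,i\pa f\wedge\op f
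\]
is nonnegative and bounded, so $p\in\cH$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Fix $\eta>0$. Let $p$ and $q$ be the functions that Lemma 3.1 associates with $u,\tu$ and with $v,\tv$. Then
\[
p=u\ \text{ on }A=(u>\tu+\eta),\qquad q=\tv\ \text{ on }B=(\tv>v+\eta).
\]
These sets are open, so $\mu_p=\mu_u$ on $A$ and $\mu_q=\mu_{\tv}$ on $B$. As $\mu_q$ and $\mu_{\tv}$ have the same total mass, also $\mu_q(X\setminus B)=\mu_{\tv}(X\setminus B)$.

Let $\varphi,\psi,\theta:[0,1]\to\cE$ be the geodesics from $u$ to $v$, from $\tu$ to $\tv$, and from $p$ to $q$. Then $\theta\ge\varphi$ and $\theta\ge\psi$. Since $\theta(0)=\varphi(0)$ on $A$ and $\theta(1)=\psi(1)$ on $B$,
\[
\pa^+\varphi(0)\le\pa^+\theta(0)\ \text{ on }A,\qquad\pa^-\theta(1)\le\pa^-\psi(1)\ \text{ on }B.
\]
Using these two inequalities, and between them Lemma 2.1 for $\theta$, we obtain for $\tau\in\bR$
\begin{align*}
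\mu_u\big(\pa^+\varphi(0)\ge\tau\big)
&\le\mu_p\big(\pa^+\theta(0)\ge\tau\big)+\mu_u(X\setminus A)\\
&=\mu_q\big(\pa^-\theta(1)\ge\tau\big)+\mu_u(X\setminus A)\\
&\le\mu_{\tv}\big(\pa^-\psi(1)\ge\tau\big)+\mu_{\tv}(X\setminus B)+\mu_u(X\setminus A).
\end{align*}
As $\eta\to0$, the sets $X\setminus A$ and $X\setminus B$ decrease to $(u\le\tu)$ and $(\tv\le v)$. Therefore
\[
\mu_u\big(\pa^+\varphi(0)\ge\tau\big)\le\mu_{\tv}\big(\pa^-\psi(1)\ge\tau\big)+\delta.
\]
Take $\tau=\rho[u,v](s+\delta)$. By (2.3) the left hand side is at least $s+\delta$. Hence the measure on the right is at least $s$, and (2.3) gives $\rho[\tu,\tv](s)\ge\tau$.
\end{proof}

\section{The rise in $\cE$}

Let us say that $u_j\in\cE$ tend to $u\in\cE$ {\sl from above} if $u_j\ge u$ and $u_j-u\to0$ in $\mu_u$--measure. This is so if the $u_j$ decrease to $u$, because $u$ is finite $\mu_u$--almost everywhere. The next lemma is the only place where the full mass of $u$ is used.

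\begin{lem} % 4.1
If $u_j\in\cH$ tend to $u\in\cE$ from above and $\var>0$, then
\[
\lim_{j,k\to\infty}\mu_{u_j}(u_j+\var\le u_k)=0.
\]
\end{lem}

\begin{proof}
Let $h=(u_j+u_k)/2-\var/4$. At points where $u_j+\var\le u_k$ we have $h>u_j\ge u$. By (2.1) and (2.2),
\[
\mu_{u_j}(u_j+\var\le u_k)\le2^n\mu_h(u<h)\le2^n\mu_u(u<h)=2^n\mu_u\big((u_j-u)+(u_k-u)>\var/2\big),
\]
and the last quantity tends to $0$.
\end{proof}

\begin{thm} % 4.2
Suppose $u_j,v_j\in\cH$ tend to $u,v\in\cE$ from above. Then there is a decreasing usc function $r:(0,V)\to\bR$ such that $\rho[u_j,v_j]\to r$ wherever $r$ is continuous. This function depends only on $u$ and $v$.
\end{thm}

\begin{proof}
Write $\rho_j=\rho[u_j,v_j]$. Given $s\in(0,V)$, let $0<\var<\min(s,V-s)$. By Lemma 4.1 there is an $N$ such that
\[
\mu_{u_j}(u_j+\var\le u_k)+\mu_{v_k}(v_k+\var\le v_j)\le\var,\qquad j,k\ge N.
\]
Apply Theorem 1.3 to the pairs $(u_j+\var,v_j)$ and $(u_k,v_k+\var)$, with $\delta=\var$. In view of (2.4),
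\begin{equation}\tag{4.1}
\rho_j(\sigma+\var)\le\rho_k(\sigma)+2\var,\qquad 0<\sigma<V-\var,\quad j,k\ge N.
\end{equation}
In particular, $\rho_N(s+\var)-2\var\le\rho_j(s)\le\rho_N(s-\var)+2\var$ for $j\ge N$. Hence the decreasing functions $\underline r=\liminf\rho_j$ and $\overline r=\limsup\rho_j$ are finite everywhere. By (4.1) they satisfy $\overline r(s)\le\underline r(s-\var)+2\var$.

Define $r(s)=\lim_{\var\to0^+}\underline r(s-\var)$. This function is finite, decreasing, and left continuous, hence usc. Moreover
\[
r(s')\le\underline r(s)\le\overline r(s)\le r(s),\qquad 0<s<s'<V.
\]
It follows that $\rho_j(s)\to r(s)$ if $r$ is continuous at $s$.

Finally, two approximating sequences can be interlaced, and the result still tends to $u,v$ from above. So the two limit functions agree almost everywhere, and by left continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
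The functions $\psi_j(a),\psi_j(b)$ tend to $\psi(a),\psi(b)$ from above. If $r$ is the function of Theorem 4.2 for these endpoints, then by (2.5) $\rho_\psi=r/(b-a)$ has the required property.
\end{proof}

Any $\omega$--plurisubharmonic function is the decreasing limit of smooth ones \cite{BK}. Thus Theorem 4.2 defines $\rho[u,v]=r$ for all $u,v\in\cE$, and constant sequences show that on $\cH$ this agrees with the earlier definition. We conclude by removing the regularity assumption on the approximants. As in \cite[Theorem 5.6]{L}, this is done by a diagonal argument.

\begin{cor} % 4.3
If $u_j,v_j\in\cE$ tend to $u,v\in\cE$ from above, then $\rho[u_j,v_j]\to\rho[u,v]$ wherever $\rho[u,v]$ is continuous. In particular, if geodesics $\psi_j:[a,b]\to\cE$ decrease to a geodesic $\psi:[a,b]\to\cE$, then $\rho_{\psi_j}\to\rho_\psi$ almost everywhere.
\end{cor}

\begin{proof}
Fix a point $s$ at which $\rho[u,v]$ and all $\rho[u_j,v_j]$ are continuous; this excludes only countably many $s$. Note that $u_j$ is finite $\mu_u$--almost everywhere, and $v_j$ is finite $\mu_v$--almost everywhere. Going far enough in smooth sequences that decrease to $u_j$ and $v_j$, we find $p_j,q_j\in\cH$ with $p_j\ge u_j$, $q_j\ge v_j$, for which each of
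\[
\mu_u(p_j>u_j+1/j),\qquad\mu_v(q_j>v_j+1/j),\qquad\big|\rho[p_j,q_j](s)-\rho[u_j,v_j](s)\big|
\]
is less than $1/j$. Then $p_j,q_j$ tend to $u,v$ from above, so $\rho[p_j,q_j](s)\to\rho[u,v](s)$ by Theorem 4.2. Hence $\rho[u_j,v_j](s)\to\rho[u,v](s)$. Since these $s$ are dense and the functions are monotone, convergence follows at every point of continuity of $\rho[u,v]$. The statement on geodesics follows from $\rho_\psi=\rho[\psi(a),\psi(b)]/(b-a)$.
\end{proof}

\end{document}
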